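\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\bb}{\bar\beta}
\newcommand{\cR}{{\cal R}}
\begin{document}

\centerline{\bf THE GLUON IMPACT FACTORS FOR ANY NUMBER OF REGGEONS}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the one-loop impact factors which couple a gluon to any number $n$ of Reggeized gluons, for arbitrary color state, space-time dimension $D$ and quark masses. For every $n$ they obey a bootstrap relation: antisymmetrization fuses two neighboring Reggeons into one, with a factor independent of the helicities and of the other Reggeons. The known impact factors and their strong bootstrap property are the case $n=2$. In this case, for massless quarks, we also integrate over the Reggeon momentum exactly in $D$. This gives in closed form the two-loop gluon trajectory and the two-loop gluon-gluon amplitude of positive signature, including its non-logarithmic term, for all colors and helicities.
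\end{abstract}

\section{Introduction}

In the BFKL approach~\cite{BFKL} a high energy amplitude is built from a Green function of Reggeized gluons and from the impact factors of the colliding particles. For two Reggeons, the impact factors in the next-to-leading approximation (NLA) were defined in Ref.~\cite{FF}. Fadin, Fiore, Kotsky and Papa calculated them for gluons~\cite{I} and quarks~\cite{II} and checked the second bootstrap condition. A stronger, unintegrated condition was then established~\cite{strong} and became part of the proof of Reggeization in the NLA~\cite{proof}.

Beyond the NLA two Reggeons are not enough. Three-Reggeon exchange is known through four loops~\cite{three}, but only with Born couplings to the partons. Impact factors for more than two Reggeons have also been studied, at lowest order, for photons and baryons~\cite{BW}. A factorization for any number of exchanges was set up in Ref.~\cite{Gao}, where the rapidity divergence of the one-loop coupling to two of them was calculated. To our knowledge, the complete one-loop coupling of a gluon to three or more Reggeons has not been given.

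There is a gap also for two Reggeons. Their contribution to the amplitude of positive signature is known to high loop order in its first tower of logarithms~\cite{even}. The next tower begins with the non-logarithmic two-loop term. This term, like the two-loop trajectory, has been evaluated only as a truncated expansion in $D-4$~\cite{DFMV,AHM,FFK,three}, as far as we are aware.

Here we address both problems. The main results are the $n$-Reggeon impact factors (\ref{main}), the bootstrap relation (\ref{boot}) and the exact amplitude (\ref{amp})--(\ref{sums}). The effective vertices are taken from Ref.~\cite{I}. Three ideas are borrowed as well: the definition of impact factors by multiple $s$-channel cuts~\cite{Bartels,BW}, the eikonal scattering of light-front wave functions~\cite{BKS}, and the separation of a process-independent part of the Reggeon vertex~\cite{FF01}.

Section~2 contains the definition and the method. The one-gluon, quark-antiquark and two-gluon contributions are found in Sections~3, 4 and 5. The bootstrap is treated in Section~6 and massless QCD in Section~7. Section~8 discusses the scope of the results, and the integrals are evaluated in Appendix~A.

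\section{Method of calculation}

We keep the conventions of Ref.~\cite{I}, whose equations are quoted as (I.2.1) and so on. Thus $D=4+2\ep$, the coupling $g$ is bare, and the gauge is $e\,p_B=0$. We take $0<\ep<1/4$ and continue the results analytically. From now on $k,q,v,l,\kappa$ are Euclidean transverse vectors, and $\bb=1-\beta$, $\bar x=1-x$. Impact factors are matrices in the transverse polarization indices of the gluons $A'$ and $A$; the unit matrix is not written. We put
\begin{equation}
\tau^{ij}(v)=\delta^{ij}-(D-2)\frac{v^iv^j}{v^2},\qquad
\gamma=\frac{\Gamma(1-\ep)}{(4\pi)^{2+\ep}},
\end{equation}
and denote the one-loop trajectory by
\begin{equation}\label{om}
\omega(k)=-\frac{g^2N}{2}\int\frac{d^{D-2}l}{(2\pi)^{D-1}}\frac{k^2}{l^2(l-k)^2}
=-g^2N\gamma\,\frac{2\Gamma^2(1+\ep)}{\ep\,\Gamma(1+2\ep)}(k^2)^\ep .
\end{equation}

Let the gluon absorb in succession $n$ Reggeons with colors $c_i$ and momenta $k_i$, where $\sum k_i=q$. Let $\hat\Gamma_i=\hat\Gamma^{c_i}(k_i)=\hat\Gamma^{c_i}(-k_i)^\dagger$ be the operator whose matrix elements are the effective vertices between on-shell states. Intermediate states are summed with the measure $ds_{AR}\,d\rho_f/(2\pi)$ of Eq.~(I.2.9). It equals unity for one gluon. For a pair with longitudinal fractions $\beta,\bb$ and transverse momenta $\beta P+\kappa$, $\bb P-\kappa$ it is, by Eq.~(I.4.4),
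\begin{equation}\label{meas}
d\beta\,[d\kappa],\qquad [d\kappa]=\frac{d^{D-2}\kappa}{2\beta\bb(2\pi)^{D-1}},
\end{equation}
with an extra factor $1/2$ for two gluons. We define
\begin{equation}\label{def}
\Phi_n=\lim_{\delta\to0}\Bigl[\langle A'|\hat\Gamma_n\cdots\hat\Gamma_1|A\rangle_{\delta<\beta<1-\delta}-{\cal D}_n\ln\frac1\delta\Bigr].
\end{equation}
The counterterm ${\cal D}_n$ removes the multi-Regge contribution. It is given in Section~5, together with the finite term which converts $\Phi_2$ to the convention of Refs.~\cite{FF,I}.

The Born vertex that preserves the number of particles is denoted by $\rho_i=\rho^{c_i}(k_i)$. On one gluon it acts as $gT^{c_i}$, so that
\begin{equation}
\Phi_n^{(B)}=g^n(T^{c_n}\cdots T^{c_1})_{A'A}.
\end{equation}
On a pair it acts on either parton and conserves the fractions and the light-front helicities. If the state of the pair is written as a color matrix $M(\kappa)$, then
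\begin{equation}\label{rho}
(\rho^c(k)M)(\kappa)=g\bigl[t^cM(\kappa-\bb k)-M(\kappa+\beta k)\,t^c\bigr].
\end{equation}
Here $t^c$ are fundamental generators for $q\bar q$ and adjoint ones for two gluons. On both kinds of states, and on one gluon,
\begin{equation}\label{alg}
[\rho^c(k),\rho^{c'}(k')]=igf^{cc'e}\rho^e(k+k').
\end{equation}

Two types of terms occur at order $g^{n+2}$. In the first, all intermediate states consist of one gluon and one vertex is taken at one loop. In the second, a pair is produced at some step $i$ by a vertex $V_i$, is rescattered by the vertices (\ref{rho}), and recombines at a step $j>i$ through the conjugate vertex $\bar V_j$. Connected $2\to2$ vertices and three-particle states first contribute at order $g^{n+4}$.

In Sections~4 and 5 the production vertex is brought to the form
\begin{equation}\label{V}
V^c(k)=g\,t^ct^A\bigl[\phi(\kappa-\bb k)-\phi(\kappa)\bigr]-g\,t^At^c\bigl[\phi(\kappa+\beta k)-\phi(\kappa)\bigr].
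\end{equation}
Let $\Psi$ map the gluon $A$ to the pair state $t^A\phi(\kappa)$. Since $[t^c,t^A]=t^eT^c_{eA}$, we have $V_i=\rho_i\Psi-\Psi\rho_i$ and $\bar V_j=\Psi^\dagger\rho_j-\rho_j\Psi^\dagger$. Put
\begin{equation}
P_j=\rho_j\cdots\rho_1,\qquad P_0=1,\qquad X[O]=\Psi^\dagger O\Psi-O\,\Psi^\dagger\Psi .
\end{equation}
The sum over the production point telescopes to $P_{j-1}\Psi-\Psi P_{j-1}$. Direct multiplication gives
\begin{equation}
\bar V_j(P_{j-1}\Psi-\Psi P_{j-1})=X[P_j]-\rho_jX[P_{j-1}]-X[\rho_j]P_{j-1}.
\end{equation}
After multiplication by $\rho_n\cdots\rho_{j+1}$ the first two terms telescope in $j$. As $X[1]=0$, the pair contribution is
\begin{equation}\label{tel}
X[P_n]-\sum_{j=1}^n\rho_n\cdots\rho_{j+1}X[\rho_j]P_{j-1}.
\end{equation}
In the separate terms one may use a cutoff at large $\kappa$. The integrands decrease as $\kappa^{-2}$, so shifts of $\kappa$ leave no surface terms for $\ep<1/2$.

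To evaluate $X[P_n]$, let $S\subseteq\{1,\dots,n\}$ be the set of Reggeons absorbed by the first parton, $\bar S$ its complement, and $k_S=\sum_{i\in S}k_i$. By Eq.~(\ref{rho}) the total shift of $\kappa$ is $\bb k_S-\beta k_{\bar S}$ and the color factor is
\begin{equation}\label{CS}
C_S=(-1)^{|\bar S|}\,{\rm tr}\Bigl(t^{A'}\prod_{i\in S}^{\downarrow}t^{c_i}\;t^A\prod_{j\in\bar S}^{\uparrow}t^{c_j}\Bigr).
\end{equation}
The arrows indicate decreasing and increasing order of the labels from left to right. The momentum dependence is contained in
\begin{align}
W^{ij}(\beta,v)&=\int[d\kappa]\sum_{\rm spins}\bigl[\phi^i(\kappa+v)-\phi^i(\kappa)\bigr]^*\phi^j(\kappa),\label{W}\\
F(k,k')&=\int d\beta\,W(\beta,\bb k-\beta k').\label{F}
\end{align}
The subtraction in $W$ represents $P_n\Psi^\dagger\Psi$, because
\begin{equation}\label{sumC}
g^n\sum_SC_S=T_t\,\Phi_n^{(B)},\qquad {\rm tr}(t^at^b)=T_t\,\delta^{ab}.
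\end{equation}
We shall find that $W$ is even in $v$ and symmetric under $\beta\leftrightarrow\bb$. Hence $F$ is symmetric, $X[\rho_j]=T_tF(k_j,0)\rho_j$, and (\ref{tel}) becomes
\begin{equation}\label{pair}
g^n\sum_SC_SF(k_S,k_{\bar S})-T_t\,\Phi_n^{(B)}\sum_{i=1}^nF(k_i,0).
\end{equation}

\section{One-gluon contribution}

The terms of the first type give $\Phi_n^{(B)}\sum_i\Gamma^{(1)}(k_i)$, where $\Gamma^{(1)}=\Gamma_G+\Gamma_Q$ is the relative one-loop correction to the gluon-gluon-Reggeon vertex. From Eq.~(I.3.8), its gluon part is
\begin{multline}\label{GG}
\Gamma_G(k)=\frac{\omega(k)}2\Bigl[\frac2\ep-2\psi(1+\ep)+\psi(1-\ep)+\psi(1)\\
-\frac{9(1+\ep)^2+2+2\ep\,\tau(k)}{2(1+\ep)(1+2\ep)(3+2\ep)}\Bigr],
\end{multline}
with $\psi=\Gamma'/\Gamma$. In the quark part we substitute $x_1=\beta x$, $x_2=\beta\bar x$ in Eq.~(I.3.9) and obtain
\begin{align}
\Gamma_Q(k)&=z_Q(k)-\frac{g^2\gamma}{2(1+\ep)}\int_0^1d\beta\,H(\beta,\beta k),\label{GQ}\\
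z_Q(k)&=\frac{2g^2\gamma}{\ep}\sum_f\int_0^1dx\,x\bar x\,(m_f^2+x\bar xk^2)^\ep .\label{zQ}
\end{align}
Here, with $E=m_f^2+x\bar xv^2$,
\begin{multline}\label{H}
H(\beta,v)=\sum_f\int_0^1dx\Bigl\{\bigl[(1+\ep-2\beta\bb)v^2-4\beta\bb m_f^2\bigr]E^{\ep-1}\\
+4\beta\bb\,(m_f^2)^\ep+4\beta\bb\,x\bar x\,v^2E^{\ep-1}\tau(v)\Bigr\}.
\end{multline}

\section{Quark-antiquark-pair contribution}

The vertex is given by Eqs.~(I.4.5) and (I.4.8)--(I.4.11). The momenta called there $q_1$, $k_1$ and $k_1+q_1$ are our $-k$, $\kappa+\beta k$ and $\kappa-\bb k$. The vertex therefore has the form (\ref{V}), with
\begin{equation}
\phi(\kappa)=\frac{g}{\kappa^2+m_f^2}\,\bar u_1\frac{p\!\!\!/_B}{s}
\bigl[e\!\!\!/_{A\perp}\kappa\!\!\!/_\perp-2\bb(e_{A\perp}\kappa_\perp)-m_f\,e\!\!\!/_{A\perp}\bigr]v_2 ,
\end{equation}
where $\perp$ marks Minkowski vectors. Owing to the factor $p\!\!\!/_B$, the spinors introduce no further dependence on transverse momenta in the light-front helicity basis.

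Put $\kappa'=\kappa+v$. The part of the spin sum (I.4.12) antisymmetric in $i,j$ integrates to zero, since the integral depends on the single vector $v$. The rest is
\begin{equation}
\sum_{\rm spins}\phi^{i*}(\kappa')\phi^j(\kappa)\to2g^2\beta\bb\,
\frac{\delta^{ij}(\kappa\kappa'+m_f^2)-4\beta\bb\,\kappa'^i\kappa^j}{(\kappa^2+m_f^2)(\kappa'^2+m_f^2)} .
\end{equation}
Feynman parametrization gives
\begin{multline}\label{feyn}
\int\frac{d^{D-2}\kappa}{(2\pi)^{D-1}}\frac{\{1,\ \kappa'^i\kappa^j\}}{(\kappa^2+m_f^2)(\kappa'^2+m_f^2)}\\
=\gamma\int_0^1dx\Bigl\{2E^{\ep-1},\ -\frac{\delta^{ij}}\ep E^\ep-2x\bar x\,v^iv^jE^{\ep-1}\Bigr\}.
\end{multline}
The traceless part of the last entry is $x\bar xv^2E^{\ep-1}\tau^{ij}(v)/(1+\ep)$. For the trace we use
$2(\kappa\kappa'+m_f^2)=(\kappa^2+m_f^2)+(\kappa'^2+m_f^2)-v^2$.
Subtracting the value at $v=0$ and summing over flavors, we find
\begin{equation}\label{FQ}
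F_Q(k,k')=-\frac{g^2\gamma}{1+\ep}\int_0^1d\beta\,H(\beta,\bb k-\beta k').
\end{equation}
The same function $H$ appeared in the vertex correction (\ref{GQ}). With $T_t=1/2$, the terms attached to a single Reggeon combine into
\begin{equation}\label{cancQ}
\Gamma_Q(k)-\tfrac12F_Q(k,0)=z_Q(k).
\end{equation}

\section{Two-gluon contribution}

In the vertex (I.5.2) we use $T^e_{i_1A}T^e_{i_2c}=-(T^AT^c)_{i_1i_2}$ and $T^e_{i_2A}T^e_{i_1c}=-(T^cT^A)_{i_1i_2}$. Equations (I.5.5) and (I.5.6) then give the form (\ref{V}), with
\begin{equation}
\phi(\kappa)=\frac{2g}{\kappa^2}\bigl[\beta\bb(e_1^*e_2^*)(e_A\kappa)-\beta(e_1^*e_A)(e_2^*\kappa)-\bb(e_2^*e_A)(e_1^*\kappa)\bigr].
\end{equation}
Up to an antisymmetric part, the spin sum is
\begin{equation}
\frac{4g^2}{\kappa^2\kappa'^2}\bigl[(\beta^2+\bb^2)\,\delta^{ij}\kappa\kappa'+2(1+\ep)\beta^2\bb^2\kappa'^i\kappa^j\bigr].
\end{equation}
At zero mass the tensor integral (\ref{feyn}) equals
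\begin{equation}\label{J0}
\frac{\omega(v)}{2(1+\ep)g^2N}\Bigl[1-\frac{\ep\,\tau(v)}{1+2\ep}\Bigr].
\end{equation}
The integral (\ref{F}) over $\delta<\beta<1-\delta$ is thus, for $\delta\to0$, the sum of $N^{-1}[\omega(k)+\omega(k')]\ln(1/\delta)$ and
\begin{equation}\label{FG}
F_G(k,k')=\int_0^1d\beta\,\frac{\omega(v)}N\Bigl[\frac1{\beta_+}+\frac1{\bb_+}-2+\beta\bb\Bigl(1-\frac{\ep\,\tau(v)}{1+2\ep}\Bigr)\Bigr].
\end{equation}
Here $v=\bb k-\beta k'$, and the plus sign means that $\omega(v)$ is subtracted at the singular end point. With $T_t=N$, the counterterm is
\begin{equation}
{\cal D}_n=\frac{g^n}N\sum_SC^G_S\bigl[\omega(k_S)+\omega(k_{\bar S})\bigr]-\Phi_n^{(B)}\sum_i\omega(k_i).
\end{equation}
The superscripts $G$ and $Q$ on $C_S$ specify adjoint and fundamental generators.

For $k'=0$ the integral (\ref{FG}) is elementary:
\begin{multline}
NF_G(k,0)=\omega(k)\Bigl[\frac1{2\ep}+\psi(1)-\psi(1+2\ep)-\frac2{1+2\ep}\\
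+\frac1{2(1+\ep)(3+2\ep)}\Bigl(1-\frac{\ep\,\tau(k)}{1+2\ep}\Bigr)\Bigr].
\end{multline}
Its helicity non-conserving term coincides with that of (\ref{GG}), and the difference is $\Gamma_G(k)-NF_G(k,0)=\frac12\omega(k)Z_G$, where
\begin{equation}\label{ZG}
Z_G=\frac1\ep+\frac{11+7\ep}{2(1+2\ep)(3+2\ep)}+2\psi(1+2\ep)-2\psi(1+\ep)+\psi(1-\ep)-\psi(1).
\end{equation}
We now add the one-gluon contribution and the two contributions (\ref{pair}). For every $n\ge1$ the NLA impact factor is
\begin{equation}\label{main}
\boxed{\;\Phi_n=\Phi_n^{(B)}\Bigl[1+\sum_{i=1}^nz(k_i)\Bigr]+g^n\sum_S\Bigl[C^G_SF_G(k_S,k_{\bar S})+C^Q_SF_Q(k_S,k_{\bar S})\Bigr]\;}
\end{equation}
with the polarization-independent function
\begin{equation}
z(k)=\tfrac12\omega(k)Z_G+z_Q(k).
\end{equation}
The sum runs over all $2^n$ subsets. Its ingredients are given in Eqs.~(\ref{CS}), (\ref{FQ}) and (\ref{FG}).

Let us compare with Ref.~\cite{I} at $n=2$. There the cut is placed on the invariant mass of the pair. Equations (I.5.15) and (I.5.17) show that, after the subtraction made there, $\ln(1/\delta)$ is replaced by $\frac12\ln(s_0/l^2)$, where $l$ is the momentum of the slow gluon. Including the prefactors in Eq.~(I.2.9), the impact factor of Ref.~\cite{I} is
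\begin{equation}\label{conv}
\Phi_2(s_0)=\Phi_2+\tfrac12\Phi_2^{(B)}\sum_i\omega(k_i)\ln\frac{s_0}{k_i^2}+\frac{g^2}N\,C_3\Lambda ,
\end{equation}
where $C_3={\rm tr}(T^{A'}T^{c_2}T^{c_1}T^A)$ and
\begin{multline}
\Lambda=\frac{g^2N}2\int\frac{d^{D-2}l}{(2\pi)^{D-1}}\ln\frac{s_0}{l^2}\\
\times\Bigl[\frac{k_1^2}{l^2(l+k_1)^2}+\frac{k_2^2}{l^2(l-k_2)^2}-\frac{q^2}{(l+k_1)^2(l-k_2)^2}\Bigr].
\end{multline}
Denote by $\langle\cdots\rangle_l$ the average with the normalized weight $d^{D-2}l/[l^2(q-l)^2]$. Then, by Eq.~(I.5.20),
\begin{equation}\label{Lam}
\Lambda=\omega(q)\Bigl\langle\ln\frac{s_0}{(l-k_1)^2}\Bigr\rangle_l-\sum_i\omega(k_i)\Bigl[\ln\frac{s_0}{k_i^2}+\chi\Bigr],
\end{equation}
with $\chi=\psi(2\ep)-\psi(\ep)+\psi(1-\ep)-\psi(1)$. The coefficients $I_1,\dots,I_4$ of the color tensors $C_1,\dots,C_4$ of Ref.~\cite{I} become
\begin{align*}
I_1&=g^2[F_Q(q,0)-F_Q(k_1,0)-F_Q(k_2,0)],\\
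I_2&=g^2[F_Q(k_1,0)+F_Q(k_2,0)-F_Q(k_1,k_2)],\\
I_3&=2g^2[F_G(q,0)-F_G(k_1,0)-F_G(k_2,0)]+g^2\Lambda/N,\\
I_4&=2g^2[F_G(k_1,0)+F_G(k_2,0)-F_G(k_1,k_2)],
\end{align*}
in agreement with Eqs.~(I.4.21), (I.4.24), (I.5.23) and (I.5.27).

\section{The check of the bootstrap}

To NLA accuracy, Eq.~(\ref{main}) can be written as
\begin{equation}
\Phi_n=\prod_{i=1}^n[1+z(k_i)]\;\langle A'|\,P_n+X_G[P_n]+X_Q[P_n]\,|A\rangle ,
\end{equation}
where the finite part in $\delta$ is understood. The matrix element is linear in $P_n=\rho_n\cdots\rho_1$. We may therefore apply the commutator (\ref{alg}) to any two neighboring factors. Writing $i$ for $(k_i,c_i)$, we obtain
\begin{multline}\label{boot}
\Phi_n(\dots,i,i+1,\dots)-\Phi_n(\dots,i+1,i,\dots)\\
=igf^{c_{i+1}c_ie}\bigl[1+z(k_i)+z(k_{i+1})-z(k_i+k_{i+1})\bigr]\\
\times\Phi_{n-1}(\dots,(k_i+k_{i+1},e),\dots).
\end{multline}
The relation holds for any $n\geq2$, any $D$ and any quark masses. The factor in square brackets does not involve the other Reggeons. It is also the same for the helicity conserving and non-conserving parts, because the tensor $\tau$ has cancelled in $z$. Repeated use of (\ref{boot}) expresses every ordering through the completely symmetrized impact factors with at most $n$ Reggeons.

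For $n=2$ the right-hand side contains the one-loop vertex $\Phi_1=gT^e[1+\Gamma^{(1)}(q)]$. All momentum functions in (\ref{conv}) are symmetric in $k_1,k_2$, and antisymmetrization of $C_3$ gives $(N/2)[T^{c_2},T^{c_1}]$. Consequently
\begin{equation}\label{strong}
\Phi_2^{c_1c_2}(s_0)-\Phi_2^{c_2c_1}(s_0)=igf^{c_2c_1e}\,\Phi_1^e(q)\,(1+R^{(1)}),
\end{equation}
\begin{equation}\label{R1}
R^{(1)}=z(k_1)+z(k_2)-z(q)+\tfrac12\sum_i\omega(k_i)\ln\frac{s_0}{k_i^2}+\tfrac12\Lambda .
\end{equation}
This is the strong bootstrap property of Refs.~\cite{strong}. From now on we put $s_0=q^2$ and write $\langle\cdots\rangle$ for $\langle\cdots\rangle_{k_1}$. The second bootstrap condition (I.2.7), verified in Ref.~\cite{I}, reduces to
\begin{equation}\label{second}
\omega^{(2)}(q)=2\,\omega(q)\langle R^{(1)}\rangle ,
\end{equation}
where $\omega^{(2)}$ is the two-loop trajectory.

\section{Gluon impact factors in massless QCD}

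For $n_f$ massless flavors, Eqs.~(\ref{zQ}) and (\ref{FQ}) give
\begin{gather}
z(k)=\tfrac12\omega(k)Z,\qquad Z=Z_G-\frac{n_f}N\frac{1+\ep}{(1+2\ep)(3+2\ep)},\\
F_Q(k,k')=\frac{n_f}N\int_0^1d\beta\,\omega(v)\Bigl[1-\frac{2\beta\bb}{1+\ep}\Bigl(1-\frac{\ep\,\tau(v)}{1+2\ep}\Bigr)\Bigr].\label{FQ0}
\end{gather}
For every $n$, therefore, only the integrals $K_2$, $K_3$, $K_4$ and $K_4^{\mu\nu}$ of Eq.~(I.5.28) occur, at $q_1=k_S$ and $q_1'=-k_{\bar S}$. Their expansions in $\ep$ are in the Appendix of Ref.~\cite{I}. We now show that no expansion is needed in the two-loop amplitude, which involves the average of $\Phi_2(s_0)$.

Positive signature corresponds to the symmetric representations $\cR=1,\,8_s,\,27,\,0$, labelled by their dimensions at $N=3$. The Born tensor $B=(T^{c_2}T^{c_1})_{A'A}$ has eigenvalues $Nc_\cR$, where $2N(1-c_\cR)$ is the Casimir of $\cR$. Equation (I.5.4) means $C_3=B^2$, while (\ref{sumC}) gives $C_3-C_4=NB/2$ and $C_1-C_2=B/2$. The tensor $C_1$ contains the product $t^{c_1}t^{c_2}$, so its eigenvalues are $(N^2-1)/2N$, $(N^2-4)/4N$, $0$ and $0$. Writing $C_2=b_\cR B$, we have
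\begin{equation}
\begin{array}{c|cccc}
\cR&1&8_s&27&0\\\hline
c_\cR&1&1/2&-1/N&1/N\\
b_\cR&-1/(2N^2)&-2/N^2&-1/2&-1/2
\end{array}
\end{equation}
The projection of (\ref{conv}) is then
\begin{equation}\label{proj}
\Phi_2(s_0)=\Phi_2^{(B)}\bigl[1+\Gamma^{(1)}(q)+R^{(1)}+(2c_\cR-1)\,x_G+b_\cR\,x_Q\bigr],
\end{equation}
\[
x_G=\tfrac12\Lambda+N[F_G(q,0)-F_G(k_1,k_2)],\qquad x_Q=F_Q(q,0)-F_Q(k_1,k_2).
\]

We insert this in the NLA representation (I.2.5) of the amplitude~\cite{FF}. Through two loops only one iteration of the Born kernel is needed. By Eq.~(\ref{om}), that kernel turns a constant into $2c_\cR\omega(q)+(1-2c_\cR)[\omega(k_1)+\omega(k_2)]$. The averages are calculated in Appendix~A. With ${\cal P}_\cR$ the color projector and $\omega=\omega(q)$, the result is
\begin{multline}\label{amp}
{\rm Im}_s\,{\cal A}_\cR=-4\pi g^2Nc_\cR^2\,\frac s{q^2}\,\omega\,{\cal P}_\cR\\
\times\Bigl\{1+2\omega\,[c_\cR+(1-2c_\cR)r]\ln\frac s{q^2}+Y_\cR^{(A)}+Y_\cR^{(B)}\Bigr\}.
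\end{multline}
The two copies of
\begin{equation}\label{Y}
Y_\cR=\Gamma^{(1)}(q)+\frac{\omega^{(2)}}{2\omega}+(2c_\cR-1)\langle x_G\rangle+b_\cR\langle x_Q\rangle
\end{equation}
act on the polarizations of the two scattered gluons, and, exactly in $\ep$,
\begin{align}
\omega^{(2)}&=\omega^2\bigl[(2r-1)Z-2r\chi+\lambda\bigr],\label{om2}\\
\langle x_G\rangle&=-\omega\Bigl[\Delta_\Lambda+\Delta_+-2\Delta_0+\Delta_1-\frac{\ep\,\Delta_\tau}{1+2\ep}\,\tau(q)\Bigr],\\
\langle x_Q\rangle&=-\omega\,\frac{n_f}N\Bigl[\Delta_0-\frac2{1+\ep}\Bigl(\Delta_1-\frac{\ep\,\Delta_\tau}{1+2\ep}\,\tau(q)\Bigr)\Bigr].
\end{align}
The coefficients are
\begin{equation}\label{Del}
\begin{aligned}
\Delta_\Lambda&=r\bigl[\psi(3\ep)-\psi(\ep)+\psi(1-2\ep)-\psi(1)\bigr]-\frac\lambda2,\qquad
\Delta_0=\frac{\mu-1}{1+2\ep},\\
\Delta_+&=\frac{4\mu-5r-1}{2\ep}-2r\bigl[\psi(1+4\ep)-\psi(1)\bigr]+\psi(1+2\ep)-\psi(1),\\
\Delta_1&=\frac1{2(3+2\ep)}\Bigl[\frac{(1+\ep)\mu}{1+2\ep}-\frac{4\ep^2r}{(1+2\ep)(1+4\ep)}-\frac1{1+\ep}\Bigr],\\
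\Delta_\tau&=\Delta_1+\frac{1+\ep}{2(1+2\ep)^2}\Bigl[\frac{4(1+3\ep)\,r}{3(1+4\ep)}-\mu\Bigr].
\end{aligned}
\end{equation}
They depend on three functions of $\ep$. With $\theta=\tan\pi\ep$ and $(a)_m=\Gamma(a+m)/\Gamma(a)$,
\begin{equation}\label{sums}
\begin{aligned}
r&=\frac34\,\frac{\Gamma^2(1+2\ep)\Gamma(1-2\ep)}{\Gamma(1+\ep)\Gamma(1+3\ep)\Gamma^2(1-\ep)},\\
\mu&=\frac{\Gamma^2(1+\ep)}{2\cos\pi\ep\;\Gamma(1+2\ep)}+\frac{2r}3\Bigl[1+\ep\sum_{m\ge1}\frac{(2\ep)_m}{(1+3\ep)_m(m+4\ep)}\Bigr],\\
\lambda&=\frac{\pi(1+4\theta^2-\theta^4)}{4\theta}+\psi(1-2\ep)-\psi(1-\ep)\\
&\quad+\frac{3-\theta^2}2\Bigl[\psi(1-\ep)+\psi(1-2\ep)-2\psi(1)+\sum_{m\ge1}\frac{(\ep)_m(2\ep)_m}{m\,(m!)^2}\Bigr].
\end{aligned}
\end{equation}

These formulas can be tested by expanding in $\ep$. One finds
\begin{gather*}
r=\tfrac34+\tfrac92\zeta_3\ep^3+O(\ep^4),\qquad
\mu=1+2\zeta_2\ep^2-4\zeta_3\ep^3+O(\ep^4),\\
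\lambda=\frac1{4\ep}-\tfrac{15}2\zeta_3\ep^2+O(\ep^3).
\end{gather*}
First, Eq.~(\ref{om2}) reproduces the known trajectory~\cite{FFK}:
\begin{multline}
\omega^{(2)}=\frac{\omega^2}4\Bigl[\frac{11}3-\frac{2n_f}{3N}+\Bigl(2\zeta_2-\frac{67}9+\frac{10n_f}{9N}\Bigr)\ep\\
+\Bigl(\frac{404}{27}-2\zeta_3-\frac{56n_f}{27N}\Bigr)\ep^2+O(\ep^3)\Bigr].
\end{multline}
Second, $\Delta_\tau=-\ep/2+O(\ep^2)$ and, up to $O(\ep^3)$,
\[
\Delta_\Lambda=\frac3{8\ep}-\frac94\zeta_3\ep^2,\quad
\Delta_+=-\frac3{8\ep}+\frac34\zeta_3\ep^2,\quad
\Delta_0=2\zeta_2\ep^2,\quad
\Delta_1=\frac{\zeta_2-1}3\ep^2 .
\]
It follows that
\begin{equation}\label{fin}
\begin{aligned}
\langle x_G\rangle&=-\ep\,\frac{g^2N}{16\pi^2}\Bigl[3\zeta_3+\frac{22}3\zeta_2+\frac23-\tau(q)\Bigr]+O(\ep^2),\\
\langle x_Q\rangle&=\ep\,\frac{g^2n_f}{8\pi^2}\Bigl[\frac43\zeta_2+\frac23-\tau(q)\Bigr]+O(\ep^2).
\end{aligned}
\end{equation}
The last two color structures in (\ref{Y}) thus contribute no poles to the amplitude, although their separate terms have poles of third order. Infrared factorization requires this, since it makes the poles of the non-logarithmic two-loop term proportional to the one-loop color tensor~\cite{DFMV}.

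Third, let us replace the quarks by one adjoint Majorana fermion. In the last term of (\ref{Y}) this means $n_f\to1/2$ and $b_\cR\to N(2c_\cR-1)$. The helicity non-conserving terms of (\ref{fin}) then cancel each other, as supersymmetry demands.

\section{Discussion}

Equation (\ref{main}) extends the one-loop gluon impact factors of Ref.~\cite{I} from two Reggeons to any number, with the same generality in color, dimension and quark masses. The sum over subsets has the pattern known from the lowest order photon impact factors~\cite{BW}. For a gluon one must also include the vertex corrections and the multi-Regge subtraction. We have shown that these amount to the plus prescription in $F_G$ and to one scalar factor $1+z(k_i)$ per Reggeon. The bootstrap relation (\ref{boot}) is a consequence of this structure.

For $n=2$ we have obtained a physical amplitude, Eq.~(\ref{amp}), which is independent of the subtraction convention. It contains only gamma functions, their derivatives and two single sums, so it can be expanded to any order in $\ep$. For $n\ge3$ the finite part of $\Phi_n$ refers to the convention (\ref{def}). To obtain the corresponding amplitudes one also needs the corrections to the multi-Reggeon Green functions in the same convention. We have not calculated them, and (\ref{boot}) is not a proof of Reggeization beyond the NLA.

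We have used the bare coupling throughout. Each $z(k_i)$ contains a pole proportional to $11N-2n_f$, which is removed by renormalizing the corresponding factor $g$ in $\Phi_n^{(B)}$ according to Eq.~(I.8.1). Infrared poles remain, as expected for a colored particle.

\appendix
\section{Appendix}

We put $q^2=1$ and $d=2+2\ep$, and use the one-loop formula
\begin{equation}\label{G}
G(a)=\int\frac{d^dk}{\pi^{d/2}}\frac1{(k^2)^a(k-q)^2}=\frac{\Gamma(\ep)\Gamma(1+\ep-a)\Gamma(a-\ep)}{\Gamma(a)\Gamma(1+2\ep-a)} .
\end{equation}
A factor $k$ in the numerator multiplies it by $q\,(1+\ep-a)/(1+2\ep-a)$. It gives $\langle(k_1^2)^\ep\rangle=G(1-\ep)/G(1)=r$ and, on differentiation,
\[
-\langle(k_1^2)^\ep\ln k_1^2\rangle=r\,[\psi(3\ep)-\psi(2\ep)+\psi(1-2\ep)-\psi(1-\ep)].
\]
Define $\lambda=-\langle\langle\ln(l-k_1)^2\rangle_l\rangle$. Then (\ref{Lam}) gives $\langle\Lambda\rangle=-2\omega\Delta_\Lambda$, and (\ref{R1}) and (\ref{second}) give (\ref{om2}).

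Let us first calculate $\lambda=J'(0)/J(0)$, where
\[
J(\alpha)=\int\frac{d^dk\,d^dl}{\pi^d}\frac1{k^2(k-q)^2\,l^2(l-q)^2\,[(k-l)^2]^\alpha}.
\]
This diagram was evaluated by Kotikov~\cite{Kot}:
\begin{gather}
J(\alpha)=-\frac{2\Gamma(\ep)\Gamma(\ep-\alpha)\Gamma(1-2\ep+\alpha)}{\Gamma(2\ep)}
\Bigl[\frac{\Gamma(\ep)\,\Sigma(\alpha)}{\Gamma(3\ep-\alpha-1)}+\pi\cot\pi(2\ep-\alpha)\Bigr],\label{Kot}\\
\Sigma(\alpha)=\sum_{m\ge0}\frac{\Gamma(m+2\ep)}{\Gamma(m+1+\alpha)\,(m+1-\ep+\alpha)} .\nonumber
\end{gather}
The sum is proportional to ${}_3F_2(2\ep,1,1-\ep+\alpha;1+\alpha,2-\ep+\alpha;1)$. Thomae's transformation turns it into
\[
\Sigma(\alpha)=\frac{\Gamma(2\ep)\Gamma(1-\ep+\alpha)\Gamma(1-2\ep+\alpha)}{\Gamma^2(1+\alpha)\Gamma(2-3\ep+\alpha)}\;
{}_3F_2(2\ep,\alpha,\ep;1+\alpha,1+\alpha;1).
\]
The last factor is $1+\alpha\sigma+O(\alpha^2)$, where $\sigma=\sum_{m\ge1}(\ep)_m(2\ep)_m/[m\,(m!)^2]$. At $\alpha=0$ the first term in the bracket of (\ref{Kot}) equals $-\pi(\cot\pi\ep+\cot2\pi\ep)$, and the whole bracket equals $-\pi\cot\pi\ep$. This gives $J(0)=G(1)^2$, as it must. The logarithmic derivative is
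\begin{multline}
\lambda=\psi(1-2\ep)-\psi(\ep)-\frac{\pi\theta}{\sin^22\pi\ep}\\
+(1+\theta\cot2\pi\ep)\bigl[\psi(1-\ep)+\psi(1-2\ep)-2\psi(1)-\pi\cot3\pi\ep+\sigma\bigr].
\end{multline}
Using $\psi(\ep)=\psi(1-\ep)-\pi/\theta$ and expressing the trigonometric functions through $\theta$, we arrive at the form in (\ref{sums}).

Next we consider the averages of $F_G$ and $F_Q$. Here $v=k_1-\beta q$, and we need $T(\beta)=\langle(v^2)^\ep\rangle$, for which $T(0)=T(1)=r$. Put $\eta=1-2\beta$. The points $0$, $\beta q$ and $q$ are collinear, so that
\begin{equation}\label{id}
\beta\bb=\bb k_1^2+\beta k_2^2-v^2,\qquad 2vq=k_1^2-k_2^2+\eta .
\end{equation}
A factor $k_1^2$ or $k_2^2$ cancels one propagator, and (\ref{G}) gives
\begin{equation}\label{bub}
\begin{aligned}
\langle k_1^2(v^2)^{\ep-1}\{1,v\}\rangle&=r\,\bb^{4\ep-2}\{1,\tfrac23\bb q\},\\
\langle k_2^2(v^2)^{\ep-1}\{1,v\}\rangle&=r\,\beta^{4\ep-2}\{1,-\tfrac23\beta q\}.
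\end{aligned}
\end{equation}
The first identity (\ref{id}) now yields
\begin{equation}\label{low}
\beta\bb\,\langle(v^2)^{\ep-1}\rangle=-T+r(\beta^{4\ep-1}+\bb^{4\ep-1}).
\end{equation}
Inserting the second one into $T'=-\ep\langle2vq\,(v^2)^{\ep-1}\rangle$, we get a closed equation:
\begin{equation}\label{ode}
\beta\bb\,T'-\ep\eta\,T=\ep r\,(\beta^{4\ep}-\bb^{4\ep}).
\end{equation}

Let $h(\beta)={}_2F_1(1,2\ep;1+3\ep;\beta)=\sum_mh_m\beta^m$, so that
\begin{equation}\label{rec}
(m+1+3\ep)\,h_{m+1}=(m+2\ep)\,h_m,\qquad h_0=1 .
\end{equation}
The operator in (\ref{ode}) maps $\beta^{4\ep}h(\beta)$ to $3\ep\beta^{4\ep}$, changes sign under $\beta\leftrightarrow\bb$, and annihilates $(\beta\bb)^\ep$. Hence
\begin{equation}\label{T}
T(\beta)=\frac r3\bigl[\beta^{4\ep}h(\beta)+\bb^{4\ep}h(\bb)\bigr]+C\,(\beta\bb)^\ep .
\end{equation}
To fix $C$, consider $T(\beta)-T(0)$ at small $\beta$. The region $|k_1|>1/2$ contributes $O(\beta)$. In the remaining region the rescaling $k_1\to\beta k_1$ gives $O(\beta^{4\ep})$, the rescaled integral being convergent for $\ep<1/4$. So $T$ has no term $\beta^\ep$. In $h(\bb)$ this power has the coefficient $\Gamma(1+3\ep)\Gamma(-\ep)/\Gamma(2\ep)$, and its cancellation requires $C=1/(2\cos\pi\ep)$.

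Denote by $M_0$, $M_1$ and $M_+$ the integrals of $T$ with the weights $1$, $\beta\bb$ and $1/\beta_++1/\bb_+$. Dividing (\ref{rec}) by $m+1+4\ep$ and summing, we have
\[
(1+2\ep)\sum_{m\ge0}\frac{h_m}{m+1+4\ep}=1+\ep\sum_{m\ge1}\frac{h_m}{m+4\ep}.
\]
Integration of (\ref{T}) therefore gives $M_0=\mu/(1+2\ep)$. For the other two moments we multiply (\ref{ode}) by $\eta$ and by $\eta/(\beta\bb)$ and integrate by parts. In the second case the end point logarithms cancel between the two sides. The results are
\begin{align}
2(3+2\ep)M_1&=(1+\ep)M_0-\frac{4\ep^2r}{(1+2\ep)(1+4\ep)},\\
\ep M_+&=2\mu-\tfrac52r-2\ep r\,[\psi(1+4\ep)-\psi(1)].
\end{align}

Finally, $\langle(v^2)^\ep\tau(v)\rangle=T_\tau(\beta)\,\tau(q)$, since this average is symmetric and traceless. We contract it with $q^iq^j$ and use $(2vq)^2=\eta^2+(k_1^2-k_2^2)(2vq+\eta)$ together with (\ref{bub}) and (\ref{low}). This gives
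\begin{equation}
\beta\bb\,(T_\tau-T)=\frac{1+\ep}{2(1+2\ep)}\Bigl\{\frac r3\bigl[\beta^{4\ep}(1+2\beta)+\bb^{4\ep}(1+2\bb)\bigr]-T\Bigr\},
\end{equation}
so that
\begin{equation}
M_\tau\equiv\int_0^1d\beta\,\beta\bb\,T_\tau=M_1+\frac{1+\ep}{2(1+2\ep)^2}\Bigl[\frac{4(1+3\ep)\,r}{3(1+4\ep)}-\mu\Bigr].
\end{equation}
In $F_G(q,0)$ and $F_Q(q,0)$ both $T$ and $T_\tau$ are replaced by $\bb^{2\ep}$. The differences which enter $\langle x_G\rangle$ and $\langle x_Q\rangle$ are therefore
\begin{gather*}
\Delta_0=M_0-\frac1{1+2\ep},\qquad \Delta_{1,\tau}=M_{1,\tau}-\frac1{2(1+\ep)(3+2\ep)},\\
\Delta_+=M_+-\frac1{2\ep}-\psi(1)+\psi(1+2\ep),
\end{gather*}
which are the expressions (\ref{Del}).

\begin{thebibliography}{99}
\bibitem{BFKL} V.S. Fadin, E.A. Kuraev, L.N. Lipatov, Phys. Lett. B60 (1975) 50; I.I. Balitsky, L.N. Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.
\bibitem{FF} V.S. Fadin, R. Fiore, Phys. Lett. B440 (1998) 359.
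\bibitem{I} V.S. Fadin, R. Fiore, M.I. Kotsky, A. Papa, {\it The gluon impact factors}, hep-ph/9908264.
\bibitem{II} V.S. Fadin, R. Fiore, M.I. Kotsky, A. Papa, {\it The quark impact factors}, hep-ph/9908265.
\bibitem{strong} M. Braun, G.P. Vacca, Phys. Lett. B477 (2000) 156; V.S. Fadin, R. Fiore, M.I. Kotsky, A. Papa, Phys. Lett. B495 (2000) 329.
\bibitem{proof} V.S. Fadin, R. Fiore, M.G. Kozlov, A.V. Reznichenko, hep-ph/0602006; V.S. Fadin, M.G. Kozlov, A.V. Reznichenko, arXiv:1507.00823.
\bibitem{three} S. Caron-Huot, E. Gardi, L. Vernazza, arXiv:1701.05241; V.S. Fadin, L.N. Lipatov, Eur. Phys. J. C78 (2018) 439; G. Falcioni, E. Gardi, N. Maher, C. Milloy, L. Vernazza, arXiv:2111.10664, arXiv:2112.11098.
\bibitem{BW} J. Bartels, M. W\"usthoff, Z. Phys. C66 (1995) 157; J. Bartels, C. Ewerz, JHEP 09 (1999) 026; J. Bartels, L. Motyka, arXiv:0711.2196.
\bibitem{Gao} A. Gao, I. Moult, S. Raman, G. Ridgway, I.W. Stewart, arXiv:2401.00931.
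\bibitem{even} S. Caron-Huot, arXiv:1309.6521; S. Caron-Huot, E. Gardi, J. Reichel, L. Vernazza, arXiv:1711.04850, arXiv:2006.01267.
\bibitem{DFMV} V. Del Duca, G. Falcioni, L. Magnea, L. Vernazza, arXiv:1409.8330.
\bibitem{AHM} T. Ahmed, J. Henn, B. Mistlberger, arXiv:1910.06684; F. Caola, A. Chakraborty, G. Gambuti, A. von Manteuffel, L. Tancredi, arXiv:2112.11097.
\bibitem{FFK} V.S. Fadin, R. Fiore, M.I. Kotsky, hep-ph/9605357; V. Del Duca, E.W.N. Glover, hep-ph/0109028.
\bibitem{Bartels} J. Bartels, Nucl. Phys. B175 (1980) 365.
\bibitem{BKS} J.D. Bjorken, J.B. Kogut, D.E. Soper, Phys. Rev. D3 (1971) 1382; I. Balitsky, Nucl. Phys. B463 (1996) 99.
\bibitem{FF01} V.S. Fadin, R. Fiore, Phys. Rev. D64 (2001) 114012.
\bibitem{Kot} A.V. Kotikov, Phys. Lett. B375 (1996) 240.
\end{thebibliography}
\end{document}
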